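\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\tc{tc}
\DeclareMathOperator\wcol{wcol}
\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon

\title{Tight bounds for tree covers of graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree cover of a weighted graph is a family of trees in which no distance shrinks and each distance is nearly preserved at least once. Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than proved that planar graphs and graphs of bounded treewidth have tree covers with stretch $1+\epsilon$ whose size is independent of the number of vertices, and they left the exact dependence on $\epsilon$ open. We determine it for bounded treewidth: for every fixed $t\geq2$, the number of trees needed for graphs of treewidth $t$ is $\Theta(\epsilon^{-(t-1)}\log(1/\epsilon))$. The lower bound holds for unweighted graphs and allows arbitrary Steiner points. In particular, planar graphs may need $\Omega(\epsilon^{-1}\log(1/\epsilon))$ trees, and this is tight for series-parallel graphs.
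\end{abstract}

\section{Introduction}

We work with finite simple graphs and binary logarithms. A \emph{weighted graph} is a connected graph $G$ with positive edge lengths, and $\dist_G$ is its shortest-path metric. A tree $T$ with nonnegative edge lengths \emph{dominates} $G$ if $V(G)\subseteq V(T)$ and $\dist_T(u,v)\geq\dist_G(u,v)$ for all $u,v\in V(G)$. The additional vertices of $T$ are called \emph{Steiner points}. A \emph{tree cover} of $G$ with \emph{stretch} $1+\epsilon$ is a family of trees dominating $G$ such that for all $u,v\in V(G)$, some tree $T$ in the family satisfies
\[
\dist_T(u,v)\leq(1+\epsilon)\dist_G(u,v).
\]
We write $\tc_\epsilon(G)$ for the least size of such a family, and we always assume $0<\epsilon\leq1/2$.

Tree covers reduce questions about distances to the case of trees, and they are a standard source of distance oracles, labeling schemes, and emulators, see~\cite{C23}. Arya, Das, Mount, Salowe, and Smid~\cite{ADMSS} proved that point sets in $\mathbb{R}^d$ have tree covers with stretch $1+\epsilon$ whose size depends only on $d$ and $\epsilon$. Bartal, Fandina, and Neiman~\cite{BFN} extended this to doubling metrics. In the Euclidean case, the dependence on $\epsilon$ is known up to logarithmic factors~\cite{CEuc}.

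For sparse graphs, the first bounds grew with the number of vertices~\cite{GKR,BFN}. This dependence was removed by Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than~\cite{C23}, who obtained $\Oh(\epsilon^{-3}\log(1/\epsilon))$ trees for planar graphs and $2^{(t/\epsilon)^{\Oh(t)}}$ trees for graphs of treewidth $t$. When stating the planar bound, they raised the question of the exact dependence on $\epsilon$. The same authors~\cite{C24} then proved a bound of $2^{h^{\Oh(h)}/\epsilon}$ for $K_h$-minor-free graphs, which is also the best published bound for bounded treewidth that we know of. At the other end of the range, Le, Pham, Than, and Tran~\cite{LPTT} recently showed that three trees suffice in these classes if the stretch may be a large constant. Table~\ref{tab} lists the bounds for stretch $1+\epsilon$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ll}
\toprule
class $\mathcal{C}$ & $\max\set{\tc_\epsilon(G): G\in\mathcal{C}}$ & \\
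\midrule
series-parallel & $\Theta(\epsilon^{-1}\log(1/\epsilon))$ & this paper\\[1ex]
treewidth $\leq t$, for $t\geq2$ & at most $2^{t^{\Oh(t)}/\epsilon}$ & \cite{C24}\\
 & $\Theta_t(\epsilon^{-(t-1)}\log(1/\epsilon))$ & this paper\\[1ex]
planar & $\Oh(\epsilon^{-3}\log(1/\epsilon))$ & \cite{C23}\\
 & $\Omega(\epsilon^{-1}\log(1/\epsilon))$ & this paper\\[1ex]
$K_h$-minor-free, for $h\geq4$ & at most $2^{h^{\Oh(h)}/\epsilon}$ & \cite{C24}\\
 & $\Omega_h(\epsilon^{-(h-3)}\log(1/\epsilon))$ & this paper\\
\bottomrule
\end{tabular}
\caption{Sizes of tree covers with stretch $1+\epsilon$. A subscript marks a parameter on which the implicit constant may depend.}
\label{tab}
\end{table}

Our main result answers the question for graphs of bounded treewidth, up to a constant factor.

\begin{theorem}\label{thm:main}
Let $t\geq2$ be an integer. Every weighted graph $G$ of treewidth at most $t$ satisfies
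\[
\tc_\epsilon(G)=\Oh_t\bigl(\epsilon^{-(t-1)}\log(1/\epsilon)\bigr).
\]
Moreover, if $\epsilon\leq\frac1{4(t+1)}$ and $r=\bigl\lfloor\frac{1}{2(t+1)\epsilon}\bigr\rfloor$, then some graph $G$ of treewidth at most $t$ with unit edge lengths satisfies
\[
\tc_\epsilon(G)\geq\frac{r^{t-1}\log r}{8t+10}=\Omega_t\bigl(\epsilon^{-(t-1)}\log(1/\epsilon)\bigr).
\]
\end{theorem}

Graphs of treewidth at most $2$ (the series-parallel graphs) are planar, and graphs of treewidth at most $h-2$ have no $K_h$ minor. This gives the following.

\begin{corollary}\hfill
\begin{enumerate}
\item Series-parallel graphs have tree covers with stretch $1+\epsilon$ of size $\Oh(\epsilon^{-1}\log(1/\epsilon))$, and this is best possible.
\item Some planar graphs need $\Omega(\epsilon^{-1}\log(1/\epsilon))$ trees.
\item For every $h\geq4$, some $K_h$-minor-free graphs need $\Omega_h(\epsilon^{-(h-3)}\log(1/\epsilon))$ trees.
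\end{enumerate}
\end{corollary}

We do not settle the question for planar graphs, nor for $K_h$-minor-free graphs with $h\geq5$. For the latter, we expect that graphs of bounded treewidth are already extremal.

\begin{conjecture}\label{conj}
For every $h\geq5$, weighted $K_h$-minor-free graphs have tree covers with stretch $1+\epsilon$ of size $\Oh_h(\epsilon^{-(h-3)}\log(1/\epsilon))$.
\end{conjecture}

The proof follows the method that Joret and Micek~\cite{JM} used for weak coloring numbers. Given an ordering of the vertices of a graph, $x$ is \emph{weakly $r$-reachable} from $u$ if $x$ is the earliest vertex of some $u$--$x$ path with at most $r$ edges. The number $\wcol_r$ is the least $c$ such that, in some ordering, at most $c$ vertices are weakly $r$-reachable from each vertex. For their upper bound, Joret and Micek take a BFS-layering of a chordal supergraph. Each layer has smaller width and is entered from below through a clique, and only $\Oh(r)$ layers matter to a given vertex. For their lower bound, they repeatedly attach many private copies of a graph of smaller width, building on a construction of Grohe, Kreutzer, Rabinovich, Siebertz, and Stavropoulos~\cite{Grohe}.

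Weak coloring numbers were carried over to weighted graphs by Bourneuf and Pilipczuk~\cite{BP}, who proved polynomial bounds for them and also gave a weighted form of the construction in~\cite{Grohe}. This is the closest earlier work in method. However, counting reachable vertices cannot give Theorem~\ref{thm:main}: for treewidth $t$ this count is of order $r^t$ already in unweighted graphs~\cite{Grohe}, whereas we have only $r^{t-1}$ trees per distance scale, with $r$ about $1/\epsilon$. Each half of the proof thus needs a further idea. In the upper bound, the induction stops at layers that are forests, and the trees spent on such a layer are charged to its distance from the previous one. In the lower bound, we show that a single tree is useful at only $\Oh_t(r)$ of the $\Theta(r^t\log r)$ levels of our construction, wherever its Steiner points are placed.

Section~\ref{sec:scales} reduces the upper bound to a single distance scale, and Section~\ref{sec:layers} treats that case. The lower bound is proved in Section~\ref{sec:copies}. We close with some open problems in Section~\ref{sec:open}.

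\section{Scales}\label{sec:scales}

Let $(X,d)$ be a finite metric space and let $U\subseteq X$. A \emph{$U$-forest} is a forest whose vertex set consists of the points of $U$ and any number of \emph{copies} of points of $X$. The length of an edge is the $d$-distance between the points that its ends represent. By the triangle inequality, a $U$-forest does not shrink distances between points of $U$.

Copies in different forests are regarded as distinct. Thus the union of a $U$-forest and a $U'$-forest with $U\cap U'=\emptyset$ is a $(U\cup U')$-forest. We can \emph{restrict} a $U$-forest to any set $U'\subseteq X$ by turning the points of $U\setminus U'$ into copies and adding the points of $U'\setminus U$ as isolated vertices. This does not change the distances between points of $U\cap U'$.

Let $G$ be a weighted graph, let $r\geq1$ be an integer, and let $\delta>0$. An \emph{$(r,\delta)$-cover} of $G$ is a family of $V(G)$-forests, for the metric $\dist_G$, such that whenever $\dist_G(u,v)\leq r\delta$, some forest $F$ in the family satisfies
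\[
\dist_F(u,v)\leq\dist_G(u,v)+4\delta.
\]
We use the following form of the decomposition theorem of Klein, Plotkin, and Rao.

\begin{lemma}[\cite{KPR}, see also~\cite{KLMN}]\label{lem:kpr}
For every $h$ there are integers $a$ and $b$ with the following property. For every weighted $K_h$-minor-free graph $G$ and every $\Delta>0$, there are $a$ partitions of $V(G)$ into sets of $\dist_G$-diameter at most $b\Delta$, such that every ball of radius $\Delta$ lies within a part of one of these partitions.
\end{lemma}

The next lemma is a variant of a reduction of Chang et al.~\cite[Lemma~1.7]{C23}. We prove it in the form that we need.

\begin{lemma}\label{lem:scales}
Let $G$ be a weighted $K_h$-minor-free graph and let $r=\lceil32/\epsilon\rceil$. If $G$ has an $(r,\delta)$-cover of size at most $M$ for every $\delta>0$, then $\tc_\epsilon(G)=\Oh_h(M\log(1/\epsilon))$.
\end{lemma}

\begin{proof}
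Write $d=\dist_G$, and rescale so that distinct vertices are at distance at least $1$. Take $a$ and $b$ from Lemma~\ref{lem:kpr}, and let $\ell=\lceil\log(64(b+8)/\epsilon)\rceil$. For $i\geq1$, let $\mathcal{P}_{i,1},\dots,\mathcal{P}_{i,a}$ be the partitions given by that lemma for $\Delta=2^i$.

First we prepare forests with small components. Consider a forest in an $(r,2^i/r)$-cover of size at most $M$. Root its components, and let the depth of a vertex be its distance to the root. For $\sigma\in\set{0,1}$, form a new forest by keeping only the edges whose two ends have depths in a common interval $[m2^{i+1},(m+2)2^{i+1})$ with $m\equiv\sigma\pmod2$. Every path of length at most $2^{i+1}$ survives in one of the two new forests, and their components have diameter at most $8\cdot2^i$. As $r\geq4$, we obtain an $(r,2^i/r)$-cover $F_{i,1},\dots,F_{i,2M}$ all of whose components have diameter at most $8\cdot2^i$.

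We build one tree for each triple $(j,\alpha,\beta)$ with $1\leq j\leq\ell$, $1\leq\alpha\leq a$, and $1\leq\beta\leq2M$. We maintain a $V(G)$-forest in which each component has a root in $V(G)$. Initially it has no edges. Then we perform step $i$ for $i=j,j+\ell,j+2\ell,\dots$ as long as $2^i\leq4\diam(G)$.

In step $i$, consider each part of $\mathcal{P}_{i,\alpha}$ that contains a current root, and let $U$ be the set of current roots in it. Restrict $F_{i,\beta}$ to $U$ and discard the components that avoid $U$. Let $s$ be the first vertex of $U$ in a fixed ordering of $V(G)$, and join $s$ to one vertex of $U$ in each of the other components. This gives a tree in which all of $U$ is within distance $(b+8)2^i$ of $s$. Add this tree to the current forest, and make $s$ the root of the merged component.

After the last step, connect the remaining components into a tree by adding edges between vertices of $G$. The result is a $V(G)$-forest, so it dominates $G$. Observe that after step $i$, every vertex of $G$ is within distance $2(b+8)2^i$ of its root in the forest, and that this root does not depend on $\beta$.

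Let $u$ and $v$ be distinct vertices, and choose $i\geq1$ with $2^{i-2}<d(u,v)\leq2^{i-1}$. Choose $j\equiv i\pmod\ell$, and choose $\alpha$ such that the ball of radius $2^i$ around $u$ lies in a part of $\mathcal{P}_{i,\alpha}$. Let $u'$ and $v'$ be the roots of $u$ and $v$ just before step $i$. In the forest, their distances to $u$ and $v$ respectively are at most
\[
\eta:=2(b+8)2^{i-\ell}\leq\epsilon2^i/32.
\]
Hence $u'$ and $v'$ lie in that ball, and $d(u',v')\leq d(u,v)+2\eta\leq2^i$. Choose $\beta$ such that their distance in $F_{i,\beta}$ is at most $d(u',v')+4\cdot2^i/r$. The tree $T$ built for $(j,\alpha,\beta)$ satisfies
\[
\dist_T(u,v)\leq d(u,v)+4\eta+4\cdot2^i/r\leq d(u,v)+\epsilon2^{i-2}\leq(1+\epsilon)d(u,v).
\]
We have used $2a\ell M$ trees.
\end{proof}

\section{Layerings}\label{sec:layers}

In this section we prove the upper bound in Theorem~\ref{thm:main}. Fix a finite metric space $(X,d)$, an integer $r\geq1$, and a real $\delta>0$. When the induction passes to a layer, it has to remember the vertices below that layer. The following definition does this.

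A \emph{$k$-frame} is a triple $(H,U,Z)$, where
\begin{enumerate}
\item $H$ is a chordal graph with $V(H)\subseteq X$ and no clique of size $k+2$, in which each edge $xy$ has length $d(x,y)$;
\item $U\subseteq X$, and $Z(u)$ is a nonempty clique of $H$ for each $u\in U$.
\end{enumerate}
The sets $U$ and $V(H)$ may intersect. For $u,v\in U$, a \emph{route} from $u$ to $v$ is a path $P$ in $H$ from some $x\in Z(u)$ to some $y\in Z(v)$. Its \emph{cost} is the length of $P$ plus $d(u,x)+d(y,v)$. Let $d^*(u,v)$ be the least cost of such a route, or $\infty$ if there is none. The pair $u,v$ is \emph{close} if $d^*(u,v)\leq r\delta$. A forest $F$ \emph{serves} the pair if $\dist_F(u,v)\leq d^*(u,v)+4\delta$.

\begin{lemma}\label{lem:frames}
For every $k\geq2$ there is a constant $c_k$, depending only on $k$, such that every $k$-frame $(H,U,Z)$ has a family of at most $c_kr^{k-1}$ $U$-forests that together serve all close pairs.
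\end{lemma}

The components of $H$ partition $U$ and can be treated separately, so we fix a $k$-frame $(H,U,Z)$ with $H$ connected. Our layering alternates between growing by distance $\delta$ and growing by one edge. Choose $s\in V(H)$, let $A_0=\set{s}$, and for $i\geq1$ let
\[
C_i=\set{x\in V(H):\dist_H(x,A_{i-1})\leq\delta},\qquad L_i=N(C_i),\qquad A_i=C_i\cup L_i.
\]
Here $N(C)$ is the set of vertices outside $C$ with a neighbor in $C$. All sets $C_i$ and $A_i$ induce connected subgraphs, and eventually $A_i=V(H)$. A \emph{piece} of \emph{depth} $i\geq1$ is the vertex set $Y$ of a component of $H-A_{i-1}$. Its \emph{shadow} is $S(Y)=N(Y)$, and its \emph{layer} is $L(Y)=Y\cap L_i$.

The next lemma adapts the two facts about BFS-layerings on which~\cite{JM} relies; for shadows see also~\cite{KP}.

\begin{lemma}\label{lem:layers}
Let $Y$ be a piece of depth $i$.
\begin{enumerate}
\item $H[L_i]$ has no clique of size $k+1$.
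\item $S(Y)$ is a clique of size at most $k$.
\item Every vertex of $L(Y)$ is at distance more than $\delta$ from $S(Y)$ in $H$. If $Y'\subseteq Y$ is a piece of depth $i+1$, then $S(Y')\subseteq L(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $H$ has treewidth at most $k$, so it has no $K_{k+2}$ minor. Contracting $C_i$ creates a vertex adjacent to all of $L_i$, and the first item follows.

If $i=1$ then $S(Y)=\set{s}$. If $i\geq2$, then there is no edge between $Y$ and $C_{i-1}$, so $S(Y)\subseteq L_{i-1}$. Two nonadjacent vertices of $S(Y)$ would be joined by an induced path through $Y$ and by another through $C_{i-1}$. These would form an induced cycle of length at least $4$. Thus $S(Y)$ is a clique, and the first item, applied to $L_{i-1}$, bounds its size.

Finally, $L(Y)$ avoids $C_i$ while $S(Y)\subseteq A_{i-1}$, which gives the distance bound. The vertices of $S(Y')$ lie in $L_i$, hence outside $A_{i-1}$, and they have neighbors in $Y$. So they belong to $Y$.
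\end{proof}

Let $u\in U$. Since $Z(u)$ is a clique, it meets at most one piece of each depth. The pieces that it meets form the \emph{chain} $Y_1\supseteq\dots\supseteq Y_p$ of $u$, where $Y_i$ has depth $i$. The chain is empty only if $Z(u)=\set{s}$. Define
\[
Z_{Y_i}(u)=S(Y_{i+1})\quad\text{for }i<p,\qquad Z_{Y_p}(u)=Z(u)\cap L_p.
\]
For a piece $Y$, let $U_Y$ be the set of all $u\in U$ such that $Y$ is in the chain of $u$ and $Z_Y(u)\neq\emptyset$. By Lemma~\ref{lem:layers}, $(H[L(Y)],U_Y,Z_Y)$ is a $(k-1)$-frame, which we call the \emph{frame of $Y$}.

Next we decide how many forests a point may spend on a piece. The \emph{gap} of a nonempty clique $W\subseteq L(Y)$ is
\[
g_Y(W)=\min\bigl\{r,\ \lfloor\dist_H(W,S(Y))/\delta\rfloor\bigr\}\in\set{1,\dots,r}.
\]
Let $\iota(Y)=0$ for pieces of depth $1$. If $Y'\subseteq Y$ are pieces of consecutive depths, let $\iota(Y')=\iota(Y)+g_Y(S(Y'))$. For a piece $Y$ in the chain of $u$, let $g(u,Y)=g_Y(Z_Y(u))$ if $u\in U_Y$, and let $g(u,Y)=1$ otherwise.

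A \emph{slot} is a pair $(Y,a)$, where $Y$ is a piece and $a\in\set{0,\dots,r-1}$. It is \emph{open} to a point $u$ with chain $Y_1,\dots,Y_p$ if
\[
Y\text{ is in this chain},\qquad \iota(Y)\geq\iota(Y_p)-2r,\qquad\text{and}\qquad a<g(u,Y).
\]
We have $\iota(Y_{i+1})=\iota(Y_i)+g(u,Y_i)$ for $i<p$. So the numbers $\iota(Y)+a$ of the slots open to $u$ are distinct, and they lie in $[\iota(Y_p)-2r,\iota(Y_p)+r)$. Therefore,
\begin{equation}\label{eq:slots}
\text{the slots $(Y,a)$ open to $u$ have distinct values of $\iota(Y)+a$ modulo $3r$.}
\end{equation}

For each close pair, fix a route of least cost and, subject to this, with the fewest vertices. It is a shortest path in $H$, and by the triangle inequality it is an induced path. If it avoids $s$, let $i\geq1$ be least such that it meets $A_i$. Then it lies in a piece $Y$ of depth $i$, and we say that the pair \emph{belongs} to $Y$.

\begin{lemma}\label{lem:belongs}
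Let $u,v$ be a close pair that belongs to a piece $Y$. Then $Y$ is in the chains of $u$ and $v$, and each slot $(Y,a)$ with $a<\min\set{g(u,Y),g(v,Y)}$ is open to both. Moreover, one of the following holds:
\begin{enumerate}
\item[(i)] $d(u,x)+d(x,v)\leq d^*(u,v)+2\delta$ for some $x\in S(Y)$;
\item[(ii)] $u,v\in U_Y$, and the frame of $Y$ has a route from $u$ to $v$ of cost at most $d^*(u,v)$ that is a shortest path in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the fixed route, let $x_0\in Z(u)$ be its first vertex, and let $i$ be the depth of $Y$. Let $Y_1,\dots,Y_p$ be the chain of $u$. As $x_0\in Y$, we have $Y=Y_i$.

We claim that $\iota(Y_p)-\iota(Y_i)\leq2r$. This is clear if $p\leq i+1$, so assume $p\geq i+2$. Since $Z(u)$ is a clique meeting $Y_p$, we have $x_0\in Y_p\cup S(Y_p)\subseteq Y_{p-1}$. The path $P$ meets $A_i$, so it leaves $Y_{i+1}$. For $j=p,p-1,\dots,i+1$, the first vertex of $P$ outside $Y_j$ lies in $S(Y_j)$, and these vertices appear on $P$ in this order. Hence
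\[
r\delta\geq\sum_{j=i+1}^{p-1}\dist_H\bigl(S(Y_{j+1}),S(Y_j)\bigr)\geq\delta\bigl(\iota(Y_p)-\iota(Y_{i+1})\bigr).
\]
As $\iota(Y_{i+1})-\iota(Y_i)\leq r$, the claim follows. The same holds for $v$, which proves the statement about slots.

If $P$ meets $C_i$, then some vertex of $P$ is within distance $\delta$ of $A_{i-1}$ in $H$, and hence of some $x\in S(Y)$. This gives (i).

Suppose that $P$ avoids $C_i$. Then $P$ meets $L(Y)$. It cannot leave $L(Y)$ and come back, since it would then pass through a piece of depth $i+1$, whose shadow is a clique, and $P$ is induced. So the vertices of $P$ in $L(Y)$ form a subpath $Q$.

We check that $Q$ starts in $Z_Y(u)$. If $x_0\notin L_i$, then $x_0\in Y_{i+1}$ and $Q$ starts in $S(Y_{i+1})$. If $x_0\in L_i$ and $p>i$, then $x_0$ is adjacent to a vertex of $Z(u)\cap Y_{i+1}$, so $x_0\in S(Y_{i+1})$. If $x_0\in L_i$ and $p=i$, then $x_0\in Z(u)\cap L_p$. Symmetrically, $Q$ ends in $Z_Y(v)$. By the triangle inequality, the cost of $Q$ in the frame of $Y$ is at most the cost of $P$. This gives (ii).
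\end{proof}

The following lemma is the base of the induction. It is the only place where we use slots with $a>0$.

\begin{lemma}\label{lem:forest}
Suppose $k=2$, and let $Y$ be a piece. We can assign at most $16$ $U_Y$-forests to each slot $(Y,a)$ such that every close pair $u,v$ that belongs to $Y$ and satisfies (ii) is served by a forest assigned to a slot open to both $u$ and $v$.
\end{lemma}

\begin{proof}
The graph $H[L(Y)]$ is chordal and triangle-free, so it is a forest. Root its components, so that each edge has an \emph{upper} end, closer to the root, and a \emph{lower} end. Each set $Z_Y(u)$ is a vertex or an edge. Call an edge \emph{long} if its length exceeds $\delta$, and let $E$ be the set of long edges of this forest. For $f\in E$, write $g(f)=g_Y(f)$. Let $c(f)$ be the number of edges $f'\in E$ with $g(f')=g(f)$ on the path from the root to the lower end of $f$.

For $R\subseteq E$, define $F(R)$ as follows. Take a copy of $H[L(Y)]$ and attach each $u\in U_Y$ as a leaf. If $Z_Y(u)\in R$, attach $u$ to the lower end of $Z_Y(u)$. Otherwise, attach it to the upper end, or to the only vertex, of $Z_Y(u)$. To the slot $(Y,a)$ we assign the forests $F(R)$ for the following $16$ sets $R$:
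\begin{gather*}
\emptyset,\qquad E,\qquad \set{f\in E: g(f)=a+1},\qquad \set{f\in E: g(f)>a+1},\\
R_{a,q}=\set{f\in E: c(f)\equiv q\,g(f)+a \pmod{12g(f)}}\qquad\text{for } q\in\set{0,\dots,11}.
\end{gather*}

Let $u,v$ be as in the statement, and let $Q$ be a route given by (ii). Passing to a subpath, which does not increase the cost, we may assume that $Q$ meets $Z_Y(u)$ only in its first vertex and $Z_Y(v)$ only in its last vertex. Say that $u$ is \emph{low} if $Z_Y(u)\in E$ and $Q$ meets this edge in its lower end, and \emph{high} if $Z_Y(u)\in E$ and $Q$ meets it in its upper end. Use the same terms for $v$.

Suppose that $R$ contains the edge of each low point among $u,v$ and the edge of no high point. Then in $F(R)$, each of $u,v$ is attached at its end of $Q$ or at a neighbor of this end at distance at most $\delta$. Each point thus adds at most $2\delta$ to the cost of $Q$, and $F(R)$ serves the pair. If neither point is low we take $R=\emptyset$, and if neither is high we take $R=E$, in both cases with $a=0$.

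We may now assume that $u$ is low and $v$ is high. Let $e=Z_Y(u)$ and $e'=Z_Y(v)$. By Lemma~\ref{lem:belongs}, it is enough to find $a<\min\set{g(e),g(e')}$ and a set $R$ listed for $(Y,a)$ with $e\in R$ and $e'\notin R$. If $g(e)<g(e')$, take $a=g(e)-1$ and the third set. If $g(e)>g(e')$, take $a=g(e')-1$ and the fourth set.

It remains to consider the case $g(e)=g(e')=:g$. The path $Q$ starts at the lower end of $e$ and avoids its upper end, so it descends until it reaches the upper end of $e'$. Thus $c(e')-c(e)=n+1$, where $n$ is the number of long edges of $Q$ with gap $g$.

We claim that $n\leq10g$. If $g=r$, this holds because $Q$ has length at most $r\delta$. If $g<r$, then each of the $n$ edges has an end at distance less than $(g+1)\delta$ from a vertex $x\in S(Y)$. Fix $x$. Since $Q$ is a shortest path in $H$, its vertices at distance less than $(g+1)\delta$ from $x$ lie on a subpath of length less than $2(g+1)\delta$. At most $2g+3$ long edges of $Q$ have an end on this subpath. As $|S(Y)|\leq2$, we get $n\leq4g+6\leq10g$.

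Hence $0<c(e')-c(e)<12g$. Choose $0\leq a<g$ and $0\leq q\leq11$ with $c(e)\equiv qg+a\pmod{12g}$. Then $e\in R_{a,q}$ and $e'\notin R_{a,q}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frames}]
We use induction on $k$, and first assign a list of forests to every slot. For each piece $Y$ and each $x\in S(Y)$, assign to $(Y,0)$ the star whose center is a copy of $x$ and whose leaves are the points of $U$. If $k=2$, also assign the forests from Lemma~\ref{lem:forest}. If $k\geq3$, apply the induction hypothesis to the frame of $Y$ and assign all resulting forests to $(Y,0)$. Each list has at most $M$ members, where $M=18$ if $k=2$, and $M=k+c_{k-1}r^{k-2}$ otherwise. By Lemmas~\ref{lem:belongs} and~\ref{lem:forest}, every close pair that belongs to a piece is served by a forest assigned to a slot open to both of its points.

Now restrict each assigned forest to the set of points to which its slot is open. For each residue $m$ modulo $3r$ and each $n\in\set{1,\dots,M}$, take the union of the $n$-th forests, where present, of all slots $(Y,a)$ with $\iota(Y)+a\equiv m$. By~\eqref{eq:slots}, no point of $U$ appears in two of these forests. After adding the missing points as isolated vertices, the union is a $U$-forest.

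These $3rM$ forests serve all close pairs that belong to a piece. The fixed routes of the other close pairs contain $s$, so one more star, centered at a copy of $s$, serves them. We may therefore take $c_2=55$, and $c_k=3(k+c_{k-1})+1$ for $k\geq3$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $X=U=V(G)$, let $d=\dist_G$, and let $Z(u)=\set{u}$ for every vertex $u$. Let $H$ be a chordal supergraph of $G$ on $V(G)$ with no clique of size $t+2$. Then $(H,U,Z)$ is a $t$-frame with $d^*=\dist_G$. By Lemma~\ref{lem:frames}, $G$ has an $(r,\delta)$-cover of size at most $c_tr^{t-1}$ for all $r$ and $\delta$. Since $G$ has no $K_{t+2}$ minor, Lemma~\ref{lem:scales} completes the proof.
\end{proof}

\section{Private copies}\label{sec:copies}

We turn to the lower bound. Fix $t$, $\epsilon$, and $r$ as in the second part of Theorem~\ref{thm:main}, and note that $r\geq2$. Our graph grows in rounds, as in~\cite{JM}. In each round, every current terminal receives many private copies of a graph of treewidth $t-1$. There are two differences. The old terminal is joined only to the terminals of its copies, which keeps the relevant paths shortest. Also, the edge lengths are halved after every $r$ rounds. We give a direct description of the outcome, from which distances are easy to read.

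Let
\[
J=\lfloor\log r\rfloor+1,\qquad B=r^{t-1},\qquad D=rJB,\qquad N=D^D+1.
\]
The integers $0,\dots,D$ are called \emph{levels}. For $0\leq i<rJ$, \emph{block} $i$ consists of the levels $iB,\dots,(i+1)B-1$. Let $\delta_i=2^{\lfloor i/r\rfloor}$, and let $\rho_i=\delta_0+\dots+\delta_{i-1}$ for $0\leq i\leq rJ$. For every block $i$, we have $1\leq\delta_i\leq r$ and $\rho_i\leq2r\delta_i$.

For a level $q\geq1$, let $q^-=q-r^j$, where $j$ is the largest element of $\set{0,\dots,t-1}$ such that $r^j$ divides $q$. The edges $q^-q$ form a tree $\Gamma$ on the set of levels. Give $q^-q$ the length $\delta_i$, where $i$ is the block of $q^-$, and let $\lambda(q)=\dist_\Gamma(0,q)$.

The multiples of $B$ form a path in $\Gamma$, and $\lambda(iB)=\rho_i$. Any level $q$ in block $i$ is joined to $iB$ by a path inside the block. The number of edges of this path is the sum of the digits of $q-iB$ in base $r$, so it is at most $(t-1)r$. Thus, for $q$ in block $i$,
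\begin{equation}\label{eq:lambda}
\rho_i\leq\lambda(q)\leq(t+1)r\delta_i\qquad\text{and}\qquad\epsilon\lambda(q)\leq\delta_i/2.
\end{equation}

Say that an edge $q^-q$ \emph{crosses} a level $p$ if $q^-\leq p<q$. In this case $q^-$ and $q$ are consecutive multiples of $r^j$ for some $j\in\set{0,\dots,t-1}$, and $j$ and $p$ determine the edge. Since $r^j$ divides $B$, the levels $q^-$ and $p$ are in the same block. Hence, for $p$ in block $i$,
\begin{equation}\label{eq:cross}
\text{at most $t$ edges $q^-q$ cross $p$, and each has length $\delta_i$ and $\lambda(q)\geq\rho_{i+1}$.}
\end{equation}

The vertices of $G$ are the words of length at most $D$ over an alphabet of size $N$. A word of length $D-p$ has \emph{level} $p$, and the words of level $0$ are the \emph{terminals}. If $x$ has level at most $q$, then $x[q]$ denotes its prefix of level $q$. For every edge $q^-q$ of $\Gamma$ and every word $x$ of level $q^-$, we join $x$ to $x[q]$ by an edge of the same length as $q^-q$. The prefixes of each terminal induce a copy of $\Gamma$ that contains the empty word, so $G$ is connected.

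\begin{lemma}\label{lem:graph}
The graph $G$ has treewidth at most $t$. Moreover, if $p$ is a level in block $i$ and $u$ is a terminal, then
\begin{enumerate}
\item[(a)] $\dist_G(u,u[p])=\lambda(p)$;
\item[(b)] $\dist_G(u,x)\geq\lambda(p)+2\delta_i$ for every word $x\neq u[p]$ of level $p$;
\item[(c)] $\dist_G(u,u')\geq2\rho_{i+1}$ for every terminal $u'$ with $u'[p]\neq u[p]$;
\item[(d)] $\dist_G(u[p],u[p'])\geq\lambda(p)+\lambda(p')-2\rho_i$ for every level $p'$ in a later block.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the tree on the words in which each word is adjacent to its one-letter extensions. To a word $x$ of level $p$, assign the bag consisting of $x$ and the words $x[q]$ for which $q^-q$ crosses $p$. By~\eqref{eq:cross}, bags have size at most $t+1$. A word of level $q\geq1$ lies exactly in its own bag and in the bags of its extensions of level at least $q^-$, and these form a subtree. A terminal lies only in its own bag. Each edge of $G$ is contained in the bag of its longer word. So this is a tree-decomposition of width at most $t$.

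Replacing words by their levels maps each path in $G$ to a walk of the same length in $\Gamma$. This gives (d), since the right-hand side of (d) equals $\dist_\Gamma(p,p')$. Together with the copy of $\Gamma$ on the prefixes of $u$, it also gives (a).

Two adjacent words of level at most $p$ have the same prefix of level $p$. So every path between the two vertices in (b) or (c) visits a level above $p$ and then returns. When it returns, its image in $\Gamma$ steps from $q$ to $q^-$ along an edge that crosses $p$. By~\eqref{eq:cross}, we have $\lambda(q)\geq\rho_{i+1}$, which proves (c). This step also decreases $\lambda$ by $\delta_i$. As every step changes $\lambda$ by exactly its length, (b) follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\mathcal{T}$ be a tree cover of $G$ with stretch $1+\epsilon$. We may assume that $|\mathcal{T}|\leq D$, as otherwise we are done. For each terminal $u$ and each level $p<D$, choose a tree of $\mathcal{T}$ in which $u$ and $u[p]$ are at distance at most $(1+\epsilon)\lambda(p)$. The sequence of these $D$ trees is the \emph{color} of $u$. There are fewer than $N$ colors.

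We extend the coloring to all words, level by level. Each word of positive level has two one-letter extensions of the same color. We select two such extensions and give the word their color. Call the empty word \emph{kept}, and recursively keep the two selected extensions of each kept word. All kept terminals have the same color $(T_0,\dots,T_{D-1})$. For a kept word $x$, let $U(x)$ be the set of kept terminals with prefix $x$.

Fix $T\in\mathcal{T}$, and let $\Lambda$ be the set of levels $p<D$ such that $T_p=T$ and $B$ does not divide $p$. We are going to prove that
\begin{equation}\label{eq:goal}
|\Lambda|\leq(4t+5)r.
\end{equation}
For each level $p$, define
\[
\Phi(p)=\min\set{\diam_T U(x): x\text{ is a kept word of level }p},
\]
where $\diam_T$ is the diameter with respect to $\dist_T$. The function $\Phi$ is nondecreasing. We establish two lower bounds and two upper bounds on it.

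First, since $T$ dominates $G$, Lemma~\ref{lem:graph}(c) yields
\begin{equation}\label{eq:start}
\Phi(iB+1)\geq2\rho_{i+1}\qquad\text{for every block $i$.}
\end{equation}

Second, we claim that
\begin{equation}\label{eq:step}
\Phi(p+1)\geq\Phi(p)+\delta_i\qquad\text{for every $p\in\Lambda$ in block $i$.}
\end{equation}
Let $x$ and $x'$ be the two selected extensions of a kept word of level $p+1$. For $u\in U(x)$, Lemma~\ref{lem:graph}(b) and~\eqref{eq:lambda} give
\[
\dist_T(u,x')-\dist_T(u,x)\geq\lambda(p)+2\delta_i-(1+\epsilon)\lambda(p)\geq\delta_i.
\]
The symmetric inequality holds for $u'\in U(x')$. Subdividing edges of $T$ if necessary, let $z$ and $z'$ be the points of the $x$--$x'$ path in $T$ at distance $\delta_i/2$ from its midpoint, with $z$ on the side of $x$. The inequalities say that the point of this path nearest to $u$ lies between $x$ and $z$, and the point nearest to $u'$ lies between $z'$ and $x'$. Therefore,
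\[
\dist_T(u,u')=\dist_T(u,z)+\delta_i+\dist_T(z',u').
\]
By the triangle inequality, we can choose $u$ and $u'$ so that $\dist_T(u,z)$ and $\dist_T(z',u')$ are both at least $\Phi(p)/2$. This proves~\eqref{eq:step}.

Third, let $p\in\Lambda$ be in block $i$, and let $x$ be a kept word of level $p$. All of $U(x)$ is within distance $(1+\epsilon)\lambda(p)$ of $x$ in $T$, so by~\eqref{eq:lambda},
\begin{equation}\label{eq:top}
\Phi(p)\leq4(t+1)r\delta_i.
\end{equation}

Fourth, suppose in addition that $\Lambda$ contains a level $p'$ in a later block $i'$. Let $y=x[p']$ and let $u,u'\in U(x)$. The four-point condition for tree metrics gives
\begin{align*}
\dist_T(u,u')+\dist_T(x,y)&\leq\max\set{\dist_T(u,x)+\dist_T(u',y),\ \dist_T(u,y)+\dist_T(u',x)}\\
&\leq(1+\epsilon)(\lambda(p)+\lambda(p')).
\end{align*}
Bounding $\dist_T(x,y)$ from below by Lemma~\ref{lem:graph}(d) and using~\eqref{eq:lambda}, we obtain
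\begin{equation}\label{eq:next}
\Phi(p)\leq2\rho_i+\epsilon(\lambda(p)+\lambda(p'))\leq2\rho_i+\delta_{i'}.
\end{equation}

Now assume that $\Lambda\neq\emptyset$, and let $i_1<\dots<i_m$ be the blocks that meet $\Lambda$. Let $n_j$ be the number of levels of $\Lambda$ in block $i_j$, and let $p_j$ be the largest of them. All these levels exceed $i_jB$, so~\eqref{eq:start} and~\eqref{eq:step} imply
\[
\Phi(p_j)\geq2\rho_{i_j+1}+(n_j-1)\delta_{i_j}=2\rho_{i_j}+(n_j+1)\delta_{i_j}.
\]
Comparing this with~\eqref{eq:top} gives $n_m\leq4(t+1)r$. Comparing it with~\eqref{eq:next} gives $n_j+1\leq\delta_{i_{j+1}}/\delta_{i_j}$ for $j<m$. Hence
\[
\sum_{j<m}n_j\leq\prod_{j<m}(n_j+1)\leq\frac{\delta_{i_m}}{\delta_{i_1}}\leq r,
\]
and~\eqref{eq:goal} follows.

There are $rJ(B-1)$ levels below $D$ that are not divisible by $B$, and each of them lies in the set $\Lambda$ of some tree. Thus
\[
|\mathcal{T}|\geq\frac{J(B-1)}{4t+5}\geq\frac{r^{t-1}\log r}{8t+10}.
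\]
Finally, the edge lengths of $G$ are integers, so we can subdivide its edges into edges of length $1$. As $t\geq2$, the treewidth stays at most $t$, and every tree cover of the new graph is a tree cover of $G$.
\end{proof}

\section{Open problems}\label{sec:open}

The first problem is Conjecture~\ref{conj}.

\begin{problem}
For fixed $h\geq5$, what is the order of the maximum of $\tc_\epsilon(G)$ over weighted $K_h$-minor-free graphs $G$? It is $\Omega_h(\epsilon^{-(h-3)}\log(1/\epsilon))$ and $\Oh_h(\epsilon^{-(h-1)}\log(1/\epsilon))$.
\end{problem}

The upper bound here is only a combination of known tools, as we now explain. Let $0<\delta<\diam(G)$; for larger $\delta$, one star is an $(r,\delta)$-cover. By~\cite[Theorem~1.2]{C24}, $V(G)$ has a partition into connected clusters of diameter at most $\delta$ with the following property. If $\dist_G(u,v)\leq r\delta$, then the graph $G'$ obtained by contracting the clusters has a path with at most $R=\Oh_h(r)$ edges between the clusters of $u$ and $v$, all of whose clusters meet a shortest $u$--$v$ path of $G$. Since $G'$ has no $K_h$ minor, we have $\wcol_{2R}(G')=\Oh_h(r^{h-1})$ by~\cite{vdH}.

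Color $G'$ greedily along a witnessing ordering, so that distinct clusters weakly $R$-reachable from a common cluster get different colors. For each cluster $C$, form a star centered at a copy of a vertex of $C$, whose leaves are the vertices of all clusters from which $C$ is weakly $R$-reachable. The stars of one color have disjoint leaf sets, so they form a forest. The star of the earliest cluster on the path above approximates $\dist_G(u,v)$ within $2\delta$. We thus have an $(r,\delta)$-cover of size $\Oh_h(r^{h-1})$, and Lemma~\ref{lem:scales} applies.

The question of Chang et al.\ also remains open in its original setting. Our construction is planar only for $t=2$.

\begin{problem}
What is the order of the maximum of $\tc_\epsilon(G)$ over weighted planar graphs $G$? It is $\Omega(\epsilon^{-1}\log(1/\epsilon))$ and $\Oh(\epsilon^{-3}\log(1/\epsilon))$.
\end{problem}

Lastly, our trees use Steiner points and edges that are not in $G$. For covers by spanning trees of $G$, the published bounds that we know of grow with the number $n$ of vertices. For instance, Elkin and Shabat~\cite{ES} obtain $\Oh(\epsilon^{-1}\log^2n)$ spanning trees for planar graphs.

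\begin{problem}
Does every weighted graph of treewidth $t$ have a cover with stretch $1+\epsilon$ by spanning trees whose number depends only on $t$ and $\epsilon$?
\end{problem}

\end{document}
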